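\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\GG{\mathfrak G}
\newcommand\HH{\mathfrak H}
\newcommand\Ccal{\mathcal C}
\newcommand\Ecal{\mathcal E}
\newcommand\Vcal{\mathcal V}
\newcommand\Ex{\mathsf E}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\psf{\mathsf p}
\newcommand\msf{\mathfrak m}
\newcommand\nsf{\mathfrak n}
\newcommand\one{\mathbf 1}
\newcommand\wt{\widetilde}
\newcommand\spec{\operatorname{\sf spec}}
\newcommand\supp{\operatorname{\sf supp}}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\slshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}

\begin{document}
\title[Lamplighter groups and percolation via inner products]
{The spectrum of lamplighter groups and percolation clusters via inner products}
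\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be a finitely generated group and $\HH$ a finite group.
Lehner, Neuhauser and Woess identified the Plancherel measure of a
switch--walk--switch random walk on $\HH\wr\GG$ with the expected spectral
measure of the absorbing walk on a site percolation cluster in $\GG$ with
parameter $1/|\HH|$. When the cluster is almost surely finite, they obtained an
orthonormal basis of finitely supported eigenfunctions.

We derive these results from one elementary observation. As $A$ runs through the
finite subsets of $\GG$, the uniform distributions on the lamp configurations
supported in $A$ have the same inner products as the indicators of the events
``$A$ is open'', and the two walks act on these two families by the same formula.
No path expansion, family of projections or Fourier transform is needed.
\end{abstract}

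\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Lamplighter random walks}

Fix a finitely generated group $\GG$ with identity $e$ and a non-trivial finite
group $\HH$ with identity $o$. A \emph{configuration} is a map $\eta:\GG\to\HH$
for which $\supp(\eta)=\{x:\eta(x)\ne o\}$ is finite; the one with empty support
is called $\iota$. The \emph{lamplighter group} $\HH\wr\GG$ consists of the pairs
$(\eta,x)$ of a configuration and a position $x\in\GG$, multiplied by the rule
$$
(\eta,x)(\eta',x')=\bigl(\eta(\cdot)\,\eta'(x^{-1}\,\cdot)\,,\,xx'\bigr)\,.
$$

Take a symmetric probability measure $\mu$ on $\GG$ with finite generating
support $S$. Put $p(x,y)=\mu(x^{-1}y)$, and let $X$ be the Cayley graph of $\GG$
with respect to $S$. We place $\mu$ on the subgroup $\{(\iota,x):x\in\GG\}$, let
$\nu$ be uniform on the subgroup $\{(\eta,e):\supp(\eta)\subset\{e\}\}$, and set
$$
\wt\mu=\nu*\mu*\nu\,,\qquad RF=F*\wt\mu\quad\text{for } F\in\ell^2(\HH\wr\GG)\,.
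$$
The random walk with law $\wt\mu$ is the \emph{switch--walk--switch} walk. In one
step from $(\eta,x)$, the lamp at $x$ is resampled uniformly, the position moves
to $y$ with probability $p(x,y)$, and the lamp at $y$ is resampled uniformly.
If the walk has distribution $F$, then one step later it has distribution $RF$.

The operator $R$ is a self-adjoint contraction which commutes with left
translations. Its spectral measure $\msf$ at $\delta_{(\iota,e)}$ is the
\emph{Plancherel measure}. The moments of $\msf$ are the return probabilities
$\wt\mu^{(n)}(\iota,e)=\langle R^n\delta_{(\iota,e)},\delta_{(\iota,e)}\rangle$.

\subsection{Percolation clusters}

Throughout, $\psf=1/|\HH|$. Let $Y_x$, $x\in\GG$, be independent
$\{0,1\}$-valued random variables on a probability space $(\Omega,\Prob)$, each
with mean $\psf$. The vertices in $W=\{x:Y_x=1\}$ are \emph{open} and the others
are \emph{closed}. The \emph{cluster} $C$ is the component of $e$ in the subgraph
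of $X$ induced on $W$, with $C=\emptyset$ when $e$ is closed. We write
$\theta(\psf)=\Prob[\,|C|=\infty\,]$. The possible finite values of $C$ form the
family $\Ccal$, which consists of $\emptyset$ and the finite connected sets
containing $e$.

For any $A\subset\GG$, the matrix
$$
p_A(x,y)=\one_A(x)\,p(x,y)\,\one_A(y)
$$
describes the walk on $\GG$ that is absorbed outside $A$. It defines a
self-adjoint contraction $P_A$ of $\ell^2(\GG)$. The spectral measure $\nsf_A$ of
$P_A$ at $\delta_e$ has the moments
$p_A^{(n)}(e,e)=\langle P_A^n\delta_e,\delta_e\rangle$. Finally, let
$$
\Lambda=\bigcup_{A\in\Ccal}\spec(P_A)\,.
$$
This set contains $0$, since $P_\emptyset=0$.

\subsection{Main results}

The following three theorems are the main results of
{\sc Lehner, Neuhauser and Woess}~\cite{LNW}. This note contributes a simpler
proof of them.

\begin{thm}\label{thm:meas}
For all $n\ge0$ and all Borel sets $B\subset\mathbb R$,
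$$
\wt\mu^{(n)}(\iota,e)=\Ex\bigl(p_C^{(n)}(e,e)\bigr)
\qquad\text{and}\qquad
\msf(B)=\Ex\bigl(\nsf_C(B)\bigr)\,.
$$
\end{thm}

\begin{thm}\label{thm:point}
Every $\lambda\in\Lambda$ is an eigenvalue of $R$ with a finitely supported
eigenfunction. If $\GG$ is infinite, it has infinitely many linearly independent
ones.
\end{thm}

(The assumption that $\GG$ is infinite is tacit in \cite{LNW}. Without it,
$\ell^2(\HH\wr\GG)$ is finite-dimensional.)

\begin{thm}\label{thm:pure}
If $\theta(\psf)=0$, then $\ell^2(\HH\wr\GG)$ has an orthonormal basis of finitely
supported eigenfunctions of $R$ with eigenvalues in $\Lambda$. In particular, $R$
has pure point spectrum, and $\spec(R)=\overline\Lambda$.
\end{thm}

The case $\GG=\mathbb Z$ goes back to {\sc Grigorchuk and \.Zuk}~\cite{GrZu} and
{\sc Dicks and Schick}~\cite{DiSc}. The general proof in \cite{LNW}, and its
simplification by {\sc Lehner}~\cite{Le}, consist of two separate arguments. For
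Theorem~\ref{thm:meas}, both return probabilities are expanded as sums over
paths. For the other two theorems, a projection is built for each $A\in\Ccal$
from the idempotents of \cite{DiSc}. One shows that these projections are
mutually orthogonal, that they add up to the identity (by a trace or separating
vector argument), and that they give rise to invariant subspaces.

Another known route is Pontryagin duality; see for example
{\sc Grabowski}~\cite{Gra} and {\sc Arras}~\cite{Ar}. The latter treats
switch-or-walk operators. In the present setting one would replace $\HH$ by an
abelian group of the same order, pass to the compact dual of the group of
configurations, and use the Plancherel theorem to write $R$ as a direct integral
of random operators.

Our proof replaces these constructions by the identity
$|A|+|B|-|A\cap B|=|A\cup B|$ and the description of a single step of the walk.
Together they give an isometry from random vectors on $\GG$ to finitely supported
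functions on $\HH\wr\GG$, and each theorem follows by applying it to one kind of
vector. The isometry is defined on a family of non-negative functions, which we
do not orthogonalize. It need not have dense range, and $\HH$ need not be
abelian.

Several ingredients are borrowed. The first formula in \eqref{eq:step} below is
the one-step form of the classical fact that the lamps are uniform on the set of
visited sites; see {\sc Pittet and Saloff-Coste}~\cite{PiSa} and
\cite[\S2.1]{LNW}. Defining an isometry by matching Gram matrices is a standard
Hilbert space device. The eigenfunctions that we obtain are those of \cite{LNW}
(see \S\ref{ssec:compare}), and the Gram--Schmidt procedure is also the last step
in \cite{Le}. What appears to be new is the use of the Gram identity
\eqref{eq:gram} to construct the intertwining map, and the deduction of all three
theorems from it.

Section~\ref{sec:proofs} contains the whole proof and uses none of the papers
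just cited. Section~\ref{sec:bond} gives the version for bond percolation, and
Section~\ref{sec:final} collects some remarks.

\section{Proofs of the three theorems}\label{sec:proofs}

\subsection{An isometry}

For finite $A\subset\GG$ and $x\in\GG$, define
\begin{align*}
u_{A,x}&=\text{the uniform distribution on }\{(\eta,x):\supp(\eta)\subset A\}\,,\\
v_{A,x}&=\one_{[A\subset W]}\,\delta_x\,.
\end{align*}
Thus $u_{A,x}$ is a finitely supported function on $\HH\wr\GG$, while $v_{A,x}$
is a random vector in $\ell^2(\GG)$. Let $\Vcal$ be the linear span of the
$v_{A,x}$, with inner product $\Ex\langle v,v'\rangle$. An indicator that depends
on finitely many $Y_x$ is a polynomial in them, hence a linear combination of the
products $\prod_{x\in A}Y_x=\one_{[A\subset W]}$. So $\Vcal$ contains $\one_E\,f$
whenever the event $E$ depends on finitely many sites and $f$ has finite support.

\begin{lem}\label{lem:J}
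There is a linear isometry $J:\Vcal\to\ell^2(\HH\wr\GG)$ whose values are
finitely supported functions, such that $J\delta_e=\delta_{(\iota,e)}$ and
$$
R\,Jv=J(P_W\,v)\qquad\text{for all } v\in\Vcal\,.
$$
\end{lem}

\begin{proof}
The function $u_{A,x}$ equals $\psf^{|A|}$ on its support, and the supports of
$u_{A,x}$ and $u_{B,x}$ have $\psf^{-|A\cap B|}$ points in common. Hence
\begin{equation}\label{eq:gram}
\langle u_{A,x},u_{B,x}\rangle=\psf^{|A|+|B|-|A\cap B|}
=\Prob[A\cup B\subset W]=\Ex\langle v_{A,x},v_{B,x}\rangle\,.
\end{equation}
In both families, vectors with different positions $x$ are orthogonal. Therefore
a linear combination of the $v_{A,x}$ has the same norm as the corresponding
combination of the $u_{A,x}$, and $Jv_{A,x}=u_{A,x}$ defines a linear isometry.
Taking $A=\emptyset$ gives $J\delta_e=\delta_{(\iota,e)}$.

A step from $x$ to $y$ adds $x$ and $y$ to the set of lamps that are independent
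and uniform. For the absorbing walk, it adds $x$ and $y$ to the set of sites that
are required to be open. That is,
\begin{equation}\label{eq:step}
R\,u_{A,x}=\sum_y p(x,y)\,u_{A\cup\{x,y\},\,y}\,,\qquad
P_W\,v_{A,x}=\sum_y p(x,y)\,v_{A\cup\{x,y\},\,y}\,.
\end{equation}
The sums are finite, so $P_W$ maps $\Vcal$ into itself, and $RJ=JP_W$.
\end{proof}

An open neighbour of a vertex of $C$ lies in $C$, and $P_W\delta_e=0$ when $e$ is
closed. Thus
\begin{equation}\label{eq:cluster}
P_Wf=P_Cf\qquad\text{whenever }\supp(f)\subset C\cup\{e\}\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:meas}}

By Lemma~\ref{lem:J} and repeated use of \eqref{eq:cluster},
$$
\wt\mu^{(n)}(\iota,e)=\langle R^nJ\delta_e,J\delta_e\rangle
=\Ex\langle P_W^n\delta_e,\delta_e\rangle
=\Ex\bigl(p_C^{(n)}(e,e)\bigr)\,.
$$
So $\msf$ and $\Ex(\nsf_C)$ are probability measures on $[-1,1]$ with the same
moments, and they are equal.\qed

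\subsection{Proof of theorems \ref{thm:point} and \ref{thm:pure}}

For each $A\in\Ccal$, choose a basis of the finite-dimensional space
$\ell^2(A\cup\{e\})$ consisting of eigenvectors $f$ of the symmetric matrix $P_A$.
As $A$ and $f$ vary, their eigenvalues $\lambda$ run through $\Lambda$. The event
$[C=A]$ depends on finitely many sites and has positive probability. Hence
$$
F_{A,f}=J\bigl(\one_{[C=A]}\,f\bigr)
$$
is defined, finitely supported and non-zero. By \eqref{eq:cluster} we have
$P_Wf=\lambda f$ on the event $[C=A]$, so Lemma~\ref{lem:J} gives
$RF_{A,f}=\lambda F_{A,f}$. The left translates of $F_{A,f}$ satisfy the same
equation. When $\GG$ is infinite, infinitely many of them have pairwise disjoint
supports. This proves Theorem~\ref{thm:point}.

Let $\Ecal$ be the closed span of the countably many left translates of all the
$F_{A,f}$. For each $A\in\Ccal$, the vector $\delta_e$ is a linear combination of
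the chosen $f$, so $J(\one_{[C=A]}\delta_e)\in\Ecal$. Summing over the finitely
many $A\in\Ccal$ with $|A|\le n$, we get $J(\one_{[|C|\le n]}\delta_e)\in\Ecal$.
Since $J$ is an isometry,
$$
\bigl\|\delta_{(\iota,e)}-J\bigl(\one_{[|C|\le n]}\,\delta_e\bigr)\bigr\|^2
=\Prob[\,|C|>n\,]\;\longrightarrow\;\theta(\psf)\qquad(n\to\infty)\,.
$$
If $\theta(\psf)=0$, then $\Ecal$ contains $\delta_{(\iota,e)}$ and all its
translates, so $\Ecal=\ell^2(\HH\wr\GG)$.

Now apply the Gram--Schmidt procedure, separately for each $\lambda\in\Lambda$,
to the translates with eigenvalue $\lambda$. It forms only finite linear
combinations, so supports stay finite. Different eigenspaces are orthogonal, and
we obtain the required basis. Its eigenvalues are exactly the elements of
$\Lambda$, whence $\spec(R)=\overline\Lambda$. This proves
Theorem~\ref{thm:pure}.\qed

\section{Bond percolation and lamps on the edges}\label{sec:bond}

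The same argument gives the bond results of \cite[\S3]{LNW}. Configurations are
now finitely supported $\HH$-valued functions on the unoriented edges of $X$, and
we form their semidirect product with $\GG$. The walk moves from $x$ to $y$ with
probability $p(x,y)$ and resamples the lamp on $[x,y]$.

Let $W$ be the set of open edges in bond percolation with parameter $\psf$, and
let $C$ be the component of $e$ in the graph $(\GG,W)$. Let $\Ccal$ consist of
the finite connected subgraphs containing $e$, induced or not. For a subgraph or
edge set $A$, put $p_A(x,y)=p(x,y)$ if $[x,y]$ is an edge of $A$, and
$p_A(x,y)=0$ otherwise. Define $\Lambda$ as the union of the spectra of the
finite matrices $P_A$, $A\in\Ccal$, each indexed by the vertices of $A$.

\begin{cor}
With these definitions, theorems \ref{thm:meas}, \ref{thm:point} and
\ref{thm:pure} remain true.
\end{cor}

\begin{proof}
Index $u_{A,x}$ and $v_{A,x}$ by finite sets $A$ of edges. Then \eqref{eq:gram}
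is unchanged, and \eqref{eq:step} holds with $A\cup\{[x,y]\}$ in place of
$A\cup\{x,y\}$. This gives Lemma~\ref{lem:J}. Identity \eqref{eq:cluster} holds
for $f$ supported on the vertices of $C$, which now always include $e$. For
$A\in\Ccal$, the event $[C=A]$ says that the edges of $A$ are open and that the
finitely many other edges meeting $A$ are closed. The rest of
Section~\ref{sec:proofs} applies as it stands, with $|C|$ counting vertices.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Arbitrary step distributions}
It is noted in \cite{LNW} that the equality of return probabilities holds for
every probability measure $\mu$ on $\GG$. Our proof covers this too. Use the graph
defined by $S\cup S^{-1}$, let the matrices $P_A$ act on row vectors, and extend
$J$ by continuity to the completion of $\Vcal$. The sums in \eqref{eq:step}
converge in norm, since all $u_{A,x}$ and $v_{A,x}$ have norm at most $1$. So
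$RJ=JP_W$ as before, and the computation of $\wt\mu^{(n)}(\iota,e)$ is unchanged.

\subsection{Comparison with the earlier constructions}\label{ssec:compare}
Write $\nu_x=\delta_x*\nu*\delta_{x^{-1}}$. For non-empty $A\in\Ccal$ with outer
vertex boundary $dA$, we have
$\one_{[C=A]}=\prod_{x\in A}Y_x\prod_{y\in dA}(1-Y_y)$. Expanding this product
shows that $F_{A,f}$ is the convolution of the $\nu_x$ ($x\in A$), the
$\delta_{(\iota,e)}-\nu_y$ ($y\in dA$) and $f$. This is the eigenfunction used in
\cite{LNW}, but we never need the formula. The orthogonality and completeness
relations proved there correspond under $J$ to the facts that the events $[C=A]$
are disjoint and have total probability $1-\theta(\psf)$. We do not reconstruct
the additional description of eigenprojections in the group algebra given in
\cite[\S\S2.4--2.5]{LNW}; the three theorems do not depend on it.

If $\HH$ is abelian, one can realize the percolation by attaching independent
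uniform characters of $\HH$ to the sites, and calling a site open when its
character is trivial. Then $J$ is a restriction of the inverse Fourier transform.
Identity \eqref{eq:gram} gives direct access to the only part of that transform
which the theorems require.

\subsection{General graphs}
Lemma~\ref{lem:J} does not use the group structure of $\GG$. It holds on any
connected, locally finite graph with symmetric nearest neighbour transition
probabilities that are positive on the edges. Taking each vertex in turn as the
root $e$, and translating by configurations only, the same proof gives the
identity of spectral measures and, when all clusters are almost surely finite,
the basis of finitely supported eigenfunctions obtained for graphs in \cite{Le}.

\end{document}
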